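\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lH}{\underline{H}}
\newcommand{\uH}{\overline{H}}
\newcommand{\lR}{\underline{R}}
\newcommand{\uR}{\overline{R}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Effective junction conditions at any rate of degeneracy]{Effective
junction conditions for parabolic equations with an arbitrary rate of degeneracy}
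\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fully nonlinear degenerate parabolic equations on a
multi-dimensional junction, coupled by a monotone junction condition. Imbert
and Nguyen computed the condition that solutions actually satisfy when the
Hamiltonians are quasi-convex and the normal diffusion vanishes quadratically
at the junction. We compute it without convexity, and without any assumption on
how fast, or whether, the diffusion vanishes. Each branch enters the formula
through a lower and an upper \emph{boundary Hamiltonian}, obtained by evaluating
the operator on profiles with integrable second derivative. We deduce a necessary
and sufficient condition for the first order effective condition to be the
correct one. For a normal diffusion of size $\omega(y)$ at distance $y$ from the
junction, it reads $\int_0 dy/\omega(y)=\infty$. The critical power is thus $1$
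and not $2$. Below it the usual relaxed solutions are not unique. As an
application we show, under structure conditions that leave the rate free, that
our effective problem is well posed and gives the vanishing viscosity limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Degenerate parabolic equations on junctions}

Let $N\ge1$ and $d\ge0$. The junction $J$ is obtained by gluing $N$ half-spaces
$J_i=\{(x',x_i):x'\in\R^d,\ x_i\ge0\}$ along their boundary $\Gamma\simeq\R^d$.
We put $J_i^*=J_i\setminus\Gamma$ and $\Sigma=(0,T)\times\Gamma$, and study
\begin{equation}\label{eq:main}
\begin{cases}
u_t+F_i(t,x,Du,D^2u)=0&\text{in }(0,T)\times J_i^*,\quad i=1,\dots,N,\\
L(ju)=0&\text{on }\Sigma .
\end{cases}
\end{equation}
Here $ju=(\zeta,\lambda,p)$ is the \emph{jet} of $u$ at a point of $\Sigma$:
\[
\zeta=(t,x',D'u,D'^2u),\qquad \lambda=-u_t,\qquad p=(\partial_1u,\dots,\partial_Nu),
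\]
where $D'$ is the derivative in $x'$ and $\partial_i$ is the derivative in $x_i$
on the branch $J_i$. For $\zeta=(t,x',\xi',B')$, $q,X\in\R$ and $y\ge0$, we write
\[
F_i[\zeta,q](y,X)=F_i\big(t,(x',y),(\xi',q),\diag(B',X)\big),\qquad
H_i(\zeta,q)=F_i[\zeta,q](0,0).
\]

A function of $y$ can have a finite slope at $0$ and an unbounded second
derivative, provided the latter is integrable. A diffusion which vanishes slowly
on $\Gamma$ still acts on such functions. The following definition measures this
action.

\begin{defn}[Boundary Hamiltonians]\label{def:H}
Let $\cI$ (resp.\ $\cN$) be the set of continuous $f:(0,1]\to[0,\infty)$ with
$\int_0^1f<\infty$ (resp.\ $\int_0^1f=\infty$). For $f\in C((0,1])$, let
$F_i^\flat(\zeta,q;f)$ and $F_i^\sharp(\zeta,q;f)$ be the lower and the upper
limit of $F_i[\tilde\zeta,\tilde q](y,f(y))$ as
$(\tilde\zeta,\tilde q,y)\to(\zeta,q,0^+)$. We define, with values in
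$[-\infty,+\infty]$,
\begin{align*}
\lH_i^\flat(\zeta,q)&=\sup_{f\in\cN}F_i^\flat(\zeta,q;f),&
\lH_i^\sharp(\zeta,q)&=\inf_{f\in\cI}F_i^\sharp(\zeta,q;f),\\
\uH_i^\flat(\zeta,q)&=\sup_{f\in\cI}F_i^\flat(\zeta,q;-f),&
\uH_i^\sharp(\zeta,q)&=\inf_{f\in\cN}F_i^\sharp(\zeta,q;-f).
\end{align*}
We call $F_i$ \emph{regular} if $\lH_i^\flat=\lH_i^\sharp$ and
$\uH_i^\flat=\uH_i^\sharp$. We then write $\lH_i$ and $\uH_i$.
\end{defn}

For degenerate elliptic $F_i$ we shall see that
\begin{equation}\label{eq:order}
\lH_i^\flat\le\lH_i^\sharp\le H_i\le\uH_i^\flat\le\uH_i^\sharp .
\end{equation}
Our standing assumptions are the following.
\medskip

\noindent\textbf{Assumption (E).}
\begin{itemize}
\item[\bf(E1)] $F_i(t,x,\xi,B)$ is continuous up to $\Gamma$ and non-increasing in $B$.
\item[\bf(E2)] For every $\zeta$, $\limsup \uH_i^\flat(\zeta,q)=+\infty$ both as
$q\to+\infty$ and as $q\to-\infty$.
\end{itemize}
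\noindent\textbf{Assumption (J).}
\begin{itemize}
\item[\bf(J1)] $L(\zeta,\lambda,p)$ is continuous, and non-increasing in $B'$, $\lambda$ and each $p_i$.
\item[\bf(J2)] $L\to+\infty$ when one $p_i$ tends to $-\infty$, the other variables being fixed.
\end{itemize}
By \eqref{eq:order}, (E2) holds as soon as $H_i$ is coercive in $q$. Kirchhoff
conditions, $L=c-\sum_i\beta_ip_i$ with $\beta_i>0$, satisfy (J).

\begin{ex}[Linear diffusions]\label{ex:linear}
Let $F_i=G_i(t,x,\xi)-\trace(a_i(t,x)B)$, with $G_i$ and $a_i\ge0$ continuous.
Suppose that, for $0<x_i\le1$ and locally in $(t,x')$, the last diagonal entry of
$a_i$ lies between two positive multiples of $\omega_i(x_i)$, where $\omega_i$ is
positive and continuous on $(0,1]$. Then $F_i$ is regular
(Proposition~\ref{prop:regular}) and
\[
\lH_i=\uH_i=H_i\ \text{ if }\int_0^1\frac{dy}{\omega_i}=\infty,\qquad
\lH_i=-\infty,\ \ \uH_i=+\infty\ \text{ if }\int_0^1\frac{dy}{\omega_i}<\infty .
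\]
\end{ex}

\begin{ex}[An intermediate case]
Let $d=0$ and
\[
F_i(y,q,X)=|q|-\operatorname{sgn}(X)\frac{\log(1+|X|)}{\log(2+1/y)}.
\]
The choice $f=y^{-\theta}$, $\theta\le1$, shows that $\lH_i=|q|-1$ and $\uH_i=|q|+1$.
\end{ex}

\subsection{Main results}

We use three notions of viscosity solution; see Section~\ref{sec:visc}. A
\emph{strong} solution satisfies the junction inequality for every test
function. A \emph{relaxed} solution, in the sense of \cite{IN}, may satisfy
instead one of the inequalities associated with $u_t+H_i=0$. A \emph{finely
relaxed} solution is defined in the same way, with $H_i$ replaced by
$\uH_i^\flat$ for sub-solutions and by $\lH_i^\sharp$ for super-solutions. Thus
\[
\text{strong}\ \Longrightarrow\ \text{finely relaxed}\ \Longrightarrow\ \text{relaxed},
\]
and the last two notions agree when the boundary Hamiltonians equal $H_i$.
Limits of strong solutions, and vanishing viscosity limits, are always finely
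relaxed (Proposition~\ref{prop:stab}).

For $G=(G_i(\zeta,q))_{i}$ and a function $K$ of the jet, we use the relaxation
operators of \cite{FIM,FM}:
\begin{align*}
\lR[G]K(\zeta,\lambda,p)&=\sup_{b\ge p}\ \min\big\{K(\zeta,\lambda,b),\ \min_iG_i(\zeta,b_i)-\lambda\big\},\\
\uR[G]K(\zeta,\lambda,p)&=\inf_{a\le p}\ \max\big\{K(\zeta,\lambda,a),\ \max_iG_i(\zeta,a_i)-\lambda\big\}.
\end{align*}

\begin{defn}[Effective junction functions]
We set
\[
L^\flat=\uR[\lH^\flat]\,\lR[\uH^\flat]L,\qquad
L^\sharp=\lR[\uH^\sharp]\,\uR[\lH^\sharp]L .
\]
\end{defn}

\begin{thm}[Effective junction conditions]\label{thm:main}
Assume \emph{(E)} and \emph{(J)}.
\begin{enumerate}[i)]
\item The functions $L^\flat\le L^\sharp$ are real-valued, non-increasing in
$B',\lambda,p$, and respectively lower and upper semi-continuous. A function is a
finely relaxed sub-solution (resp.\ super-solution) of \eqref{eq:main} if and only
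if it is a strong $L^\flat$-sub-solution (resp.\ a strong $L^\sharp$-super-solution).
\item If the $F_i$ are regular, then $L^\flat=L^\sharp=:L^e$ is continuous. This
condition is optimal: every jet at which $L^e<0$ (resp.\ $L^e>0$) is the jet of a
test function touching a local finely relaxed sub-solution from above (resp.\
super-solution from below).
\end{enumerate}
\end{thm}

Consider now the situation of \cite{IN}, without convexity:
\begin{equation}\label{eq:deg}
F_i\text{ does not depend on $B$ on }\Gamma,\quad\text{and}\quad
H_i(\zeta,q)\to+\infty\text{ as }|q|\to\infty .
\end{equation}
The first order theory \cite{FM} then proposes the junction function
\[
L^0=\uR[H]\,\lR[H]L=\lR[H]\,\uR[H]L .
\]
Under the quasi-convexity and monotonicity assumptions of \cite{IN}, strong
$L^0$-solutions are the $A_L$-flux-limited solutions of that paper
(Proposition~\ref{prop:fl}). We determine exactly when $L^0$ is correct. Put
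$A_0=\max_i\min_qH_i$ and $\underline A=\max_i\inf_q\lH_i$; these are functions of $\zeta$.

\begin{thm}[Range of validity of the first order condition]\label{thm:iff}
Assume \emph{(E1)} and \eqref{eq:deg}, and let the $F_i$ be regular.
\begin{enumerate}[i)]
\item Local relaxed sub-solutions are strong $L^0$-sub-solutions, for every $L$
satisfying \emph{(J)}, if and only if $H_k\le\max(\lH_k,\underline A)$ for all $k$.
\item Local relaxed super-solutions are strong $L^0$-super-solutions, for every $L$
satisfying \emph{(J)}, if and only if $\uH_k\le\max(H_k,A_0)$ for all $k$.
\end{enumerate}
When one of these conditions fails, a counterexample is given by a classical sub-
or super-solution for a Kirchhoff condition.
\end{thm}

\begin{cor}[The sharp rate]\label{cor:osgood}
In Example~\ref{ex:linear}, assume \eqref{eq:deg}. Each of the two properties in
Theorem~\ref{thm:iff} holds if and only if
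\[
\int_0^1\frac{dy}{\omega_i(y)}=\infty\qquad\text{for all }i .
\]
For $\omega_i(y)=y^{\alpha_i}$, this means $\min_i\alpha_i\ge1$.
\end{cor}

\subsection{Comments on the main results}

The main theorem of \cite{IN} assumes that the $H_i$ are quasi-convex, that all
second order terms vanish on $\Gamma$, that the normal diffusion is $O(x_i^2)$,
and that $L$ is strictly monotone and tends to $-\infty$. None of this is assumed
in Theorem~\ref{thm:main}. Corollary~\ref{cor:osgood} includes the critical case
of square-root diffusions, $\omega(y)=y$, and even $\omega(y)=y\log(2/y)$.

For linear diffusions, Theorem~\ref{thm:main} says that $L$ must be relaxed with
respect to the branches where the integral diverges, and only those. The other
branches behave at the junction as if they were uniformly parabolic, even when
their diffusion vanishes on $\Gamma$. In the quasi-convex case, the result is a
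flux-limited condition whose limiter depends on the slopes in these other branches
(Proposition~\ref{prop:fl}).

The statement of \cite[Theorem~1.9]{IN} needs two adjustments. The bound on the
normal diffusion has to be two-sided. Moreover, unless the tangential diffusion is
also controlled, test functions need a $C^2$ trace on $\Gamma$. We give examples
and the precise relation with our results in Section~\ref{sec:relation}.

\subsection{Comments on assumptions}

Regularity holds under an integral condition on the diffusion, and also under
standard structure conditions for uniqueness imposed only \emph{away from} $\Gamma$
(Proposition~\ref{prop:regular}). Without it, effective junction functions can be
discontinuous. For instance, if $F=|q|-y^{\alpha(t)}X$ with $\alpha>0$ continuous,
then $L^\flat=L^\sharp=L$ where $\alpha<1$, and $L^\flat=L^\sharp=L^0$ where
$\alpha>1$. For operators that are not regular, we do not claim that the pair
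$(L^\flat,L^\sharp)$ determines a unique solution.

Assumption (J2) cannot be dropped, even for continuous functions. The function
$u=-\sqrt y$ solves $u_t+|u_y|-2yu_{yy}=0$ for $y>0$ and is a strong sub-solution
for $L=-\lambda$. It is touched from above by $-y$, and $L^e=L^0\ge1$ at the
corresponding jet.

\subsection{An application: the vanishing viscosity limit}

Write $z=(t,x')$. In the next assumption $T<\infty$, $c>0$, and $m$, $m_I$ are
continuous moduli.
\medskip

\noindent\textbf{Assumption (U).}
\begin{itemize}
\item[\bf(U1)] $F_i(t,x,0,0)$ is bounded and, for all $y\ge0$,
\[
|F_i(z,y,\xi,B)-F_i(\tilde z,y,\tilde\xi,\tilde B)|
\le m\big(|z-\tilde z|(1+|\xi'|)+|\xi-\tilde\xi|+|B-\tilde B|\big).
\]
\item[\bf(U2)] For every compact $I\subset(0,\infty)$, all $y,\tilde y\in I$ and $\delta>0$,
\[
F_i(z,\tilde y,\xi,\tilde B)-F_i(z,y,\xi,B)\le
m_I\big(|y-\tilde y|^2/\delta+|y-\tilde y|(1+|\xi|)\big)
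\]
whenever
$-\frac3\delta\mathrm{Id}\le
\left(\begin{smallmatrix}B&0\\0&-\tilde B\end{smallmatrix}\right)\le\frac3\delta
\left(\begin{smallmatrix}\mathrm{Id}&-\mathrm{Id}\\-\mathrm{Id}&\mathrm{Id}\end{smallmatrix}\right)$.
\item[\bf(U3)] $F_i[\zeta,q](y,0)\to+\infty$ as $|q|\to\infty$, locally uniformly in $(\zeta,y)$.
\item[\bf(U4)] $L$ and the boundary Hamiltonians do not depend on $B'$. The function
$L(z,0,0,0)$ is bounded and, for $s\ge0$,
\begin{gather*}
|L(z,\xi',\lambda,p)-L(\tilde z,\tilde\xi',\lambda,p)|\le m\big(|z-\tilde z|(1+|\xi'|)+|\xi'-\tilde\xi'|\big),\\
L(\zeta,\lambda+s,p_1+s,\dots,p_N+s)\le L(\zeta,\lambda,p)-cs .
\end{gather*}
\end{itemize}
The model is a Kirchhoff condition with
$F_i=G_i(t,x,\xi)-\trace(\sigma_i\sigma_i^T(x_i)B)$. Here $G_i$ is Lipschitz
continuous, bounded at $\xi=0$ and coercive, and $\sigma_i$ is bounded, continuous
on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, with $\sigma_i(0)=0$. No
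rate is prescribed at $0$.

\begin{thm}[Well-posedness and vanishing viscosity]\label{thm:vv}
Assume \emph{(E1)}, \emph{(J)} and \emph{(U)}, and let $u_0$ be bounded and
uniformly continuous on $J$. Then the $F_i$ are regular, and there is a unique
bounded $u\in C([0,T)\times J)$ which is a strong $L^e$-solution with
$u(0,\cdot)=u_0$. For $\eps\in(0,1]$, the equations $u_t+F_i=\eps\Delta u$ have a
unique bounded continuous strong $L$-solution $u^\eps$ with the same initial datum,
and $u^\eps\to u$ locally uniformly as $\eps\to0$.
\end{thm}

\begin{ex}[Non-uniqueness below the threshold]
For $\alpha>0$, consider on the half-line
\[
u_t+|u_y-1|=\min(y,1)^\alpha u_{yy},\qquad 1-u_y(t,0)=0,\qquad u(0,\cdot)=0 .
\]
The function $-t$ is a relaxed solution. Indeed, test functions from below at
$y=0$ have slope $q\le0$, so $L>0$. Those from above have slope $q\ge0$, so
$L\le0$ or $-1+|q-1|\le0$. If $\alpha\ge1$, it is the only bounded continuous
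relaxed solution, by Theorems~\ref{thm:main} and~\ref{thm:vv}. If $\alpha<1$, then
$L^e=L$. The vanishing viscosity limit then satisfies the Neumann condition
strongly, which $-t$ does not. It is therefore a second relaxed solution.
\end{ex}

\subsection{Review of literature}

Flux limiters, and the method of critical slopes, are due to Imbert and Monneau
\cite{IM1,IM2}. Imbert and Nguyen \cite{IN} extended them to Kirchhoff conditions
and to second order terms. For non-convex first order equations, effective boundary
conditions were found by Guerand \cite{G}. Forcadel, Imbert and Monneau \cite{FIM}
expressed them with the operators $\lR$ and $\uR$. Forcadel and Monneau \cite{FM}
treated one-dimensional junctions and proved that $\lR[H]$ and $\uR[H]$ commute.
Lemma~\ref{lem:commute} extends this to two different semi-continuous families,
with a direct proof.

Lions and Souganidis \cite{LS1,LS2} proved comparison for Kirchhoff conditions
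without convexity; see also the book \cite{BC}. From them we borrow the reduction
to the normal variable and the use of oscillating difference quotients in
Section~\ref{sec:vv}. Barles, Ley and Topp \cite{BLT} proved comparison for
stationary equations on networks with diffusions $\sigma_i^2$, $\sigma_i$
Lipschitz. They showed that non-degenerate edges drop out of the junction
inequalities. Their hypothesis leaves two possibilities at a vertex: a positive
diffusion, or a diffusion of size $O(y^2)$.

The only effective condition that we know of between these two regimes is due to
Zhu \cite{Z}. It concerns a Bellman equation on the half-line which, after a change
of variables, has a diffusion of size $y^\alpha$ with $\alpha>1$. The boundary
function there does not depend on the slope, so (J2) fails and the two results are
complementary. Finally, for the linear operator $\omega(y)\partial_{yy}$,
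convergence of $\int_0dy/\omega$ is Feller's criterion \cite{F} for $0$ to be a
regular boundary point.

\subsection{Organization of the paper}

Section~\ref{sec:visc} contains the notions of solution and the basic properties
of boundary Hamiltonians. Critical slopes are studied in Section~\ref{sec:slopes}.
Theorems~\ref{thm:main}, \ref{thm:iff} and~\ref{thm:vv} are proved in
Sections~\ref{sec:proof}, \ref{sec:threshold} and~\ref{sec:vv} respectively.

\subsection{Notation}

Inequalities between vectors of $\R^N$ are componentwise. The restriction of $u$
to the branch $i$ is $u_i(z,y)$. An expression such as $\psi(z)+g_i(x_i)$, with
$g_i(0)=0$, denotes the function on $(0,T)\times J$ given by this formula on each
branch. For $f\in\cI$ we put $\cP f(y)=\int_0^y\int_0^rf(s)\,ds\,dr$. This function
is $C^1$ on $[0,1]$ and $C^2$ on $(0,1]$, and $\cP f(y)=o(y)$. The variables
$\zeta$ and $\lambda$ are often omitted when they are fixed.

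\section{Strong, relaxed and finely relaxed solutions}\label{sec:visc}

\subsection{Definitions}

Functions are real-valued and defined on a relatively open subset of
$(0,T)\times J$. The word \emph{local} stresses that this subset is arbitrary.

\begin{defn}[Test functions]
A \emph{test function} is a continuous function which is $C^1$ on each closed
branch, $C^{1,2}_{t,x}$ on each open branch, and whose trace on $\Sigma$ is
$C^{1,2}_{t,x'}$.
\end{defn}

\begin{defn}[Solutions]
Let $K$ be a function of the jet. An upper semi-continuous $u$ is a \emph{strong
$K$-sub-solution} if it is a viscosity sub-solution of $u_t+F_i=0$ in each open
branch, and $K(j\phi)\le0$ at every point of $\Sigma$ where a test function $\phi$
touches $u$ from above. Strong $K$-super-solutions are defined symmetrically. For
$G=(G_i)_i$, put
\[
L\wedge G=\min\{L,\min_iG_i(\zeta,p_i)-\lambda\},\qquad
L\vee G=\max\{L,\max_iG_i(\zeta,p_i)-\lambda\}.
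\]
\emph{Finely relaxed} sub- and super-solutions of \eqref{eq:main} are the strong ones
for $K=L\wedge\uH^\flat$ and $K=L\vee\lH^\sharp$ respectively. \emph{Relaxed} sub-
and super-solutions are the strong ones for $K=L\wedge H$ and $K=L\vee H$.
\end{defn}

We use relaxed solutions only under \eqref{eq:deg}. If $K$ is non-increasing in
$B'$ and $p$, then a test function which satisfies the sub-solution inequalities
pointwise is a strong $K$-sub-solution, and similarly for super-solutions.

\begin{rem}[Symmetry]\label{rem:sym}
If $v$ is a super-solution in a branch, then $-v$ is a sub-solution for
$-F_i(t,x,-\xi,-B)$. Up to the signs of the arguments, this change of operator
exchanges $\lH_i^\flat$ with $-\uH_i^\sharp$, and $\uH_i^\flat$ with
$-\lH_i^\sharp$. It preserves (E1), (U1) and (U2).
\end{rem}

\subsection{Boundary Hamiltonians}

\begin{lem}[First properties]
Under \emph{(E1)}, the inequalities \eqref{eq:order} hold. The functions
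$\lH_i^\flat,\uH_i^\flat$ are lower semi-continuous, the functions
$\lH_i^\sharp,\uH_i^\sharp$ are upper semi-continuous, and all four are
non-increasing in $B'$.
\end{lem}

\begin{proof}
The two middle inequalities follow by taking $f=0$. If $f\in\cN$ and $g\in\cI$,
then $f\ge g$ along a sequence $y_n\to0$. Hence
$F_i^\flat(\cdot;f)\le F_i^\sharp(\cdot;g)$ and
$F_i^\flat(\cdot;-g)\le F_i^\sharp(\cdot;-f)$, which gives the two others. For fixed
$f$, the function $F_i^\flat(\cdot;f)$ is lower semi-continuous,
$F_i^\sharp(\cdot;f)$ is upper semi-continuous, and both are non-increasing in
$B'$. The remaining claims follow.
\end{proof}

\begin{prop}[Regular operators]\label{prop:regular}
Assume \emph{(E1)}. Let $\omega$ be positive and continuous on $(0,1]$, and put
$\Delta_i=|F_i[\zeta,q](y,X)-F_i[\zeta,q](y,0)|$. In i) and ii), the bounds are
required for $y\in(0,1]$ and $X\in\R$, with positive constants that are locally
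uniform in $(\zeta,q)$.
\begin{enumerate}[i)]
\item If $\Delta_i\le C\omega(y)|X|$ and $1/\omega\in\cN$, then $F_i$ is regular and $\lH_i=\uH_i=H_i$.
\item If $\Delta_i\ge c\,\omega(y)|X|$ and $1/\omega\in\cI$, then $F_i$ is regular, $\lH_i=-\infty$ and $\uH_i=+\infty$.
\item If \emph{(U1)} and \emph{(U2)} hold, then $F_i$ is regular.
\end{enumerate}
\end{prop}

\begin{proof}
For i) and ii), take $f=\kappa/\omega$, let $\kappa\to0$ or $\kappa\to\infty$
respectively, and use \eqref{eq:order}.

We turn to iii). By Remark~\ref{rem:sym}, it is enough to exclude that
$\lH_i^\flat<\mu<\mu'<\lH_i^\sharp$ at some $(\zeta,q)$. Put $G=F_i[\zeta,q]$. By
(U1), $F_i^\flat(\zeta,q;f)$ and $F_i^\sharp(\zeta,q;f)$ are the lower and upper
limits of $G(y,f(y))$ as $y\to0$. By \eqref{eq:order}, $G(y,0)>\mu'$ for small $y$.
Define, with values in $[0,\infty]$,
\[
\chi(y)=\inf\{X\ge0:G(y,X)\le\mu\},\qquad \chi'(y)=\inf\{X\ge0:G(y,X)<\mu'\}.
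\]
Then $\chi$ is lower semi-continuous, $\chi'$ is upper semi-continuous, and
$\chi'\le\chi$.

Suppose that $\chi$ is integrable on no interval $(0,r)$. By monotone convergence,
we can choose successively continuous functions $0\le f_n\le\chi$ with
$\int f_n\ge1$, whose supports are compact, disjoint, and tend to $0$. Then
$f=\sum f_n\in\cN$ and $G(y,f(y))\ge\mu$ for small $y$. This contradicts
$\lH_i^\flat<\mu$. So $\chi\in L^1(0,r)$ for some $r$.

We claim that $\chi'$ is finite on $(0,r)$. Otherwise $G(y_0,\cdot)\ge\mu'$ for some
$y_0\in(0,r)$. Given $\kappa>0$, the matrices $B=\diag(B',s)$ and
$\tilde B=\diag(B'+\kappa\,\mathrm{Id},2s)$ are admissible in (U2) with $3/\delta=2s$
when $s$ is large. With $I$ a neighbourhood of $y_0$, (U1) and (U2) give
\[
G(y,s)\ge G(y_0,2s)-m(C\kappa)-m_I\big(s|y-y_0|^2+C|y-y_0|\big).
\]
Take $\kappa$ small and $s=\kappa|y-y_0|^{-2}$. For $y$ near $y_0$ we get
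$G(y,s)>\mu$, hence $\chi(y)\ge\kappa|y-y_0|^{-2}$. This contradicts the
integrability of $\chi$.

Thus $\chi'$ is finite, upper semi-continuous and integrable on $(0,r)$. On compact
subintervals it is a decreasing limit of continuous functions. A partition of
unity therefore gives $f\in\cI$ with $f\ge\chi'$ near $0$. Then $G(y,f(y))\le\mu'$
near $0$, which contradicts $\lH_i^\sharp>\mu'$.
\end{proof}

\begin{lem}[Barriers]\label{lem:barrier}
Let $\psi\in C^{1,2}(\Sigma)$ have tangential jet $(\zeta,\lambda)$ at $z_0$, and
let $q\in\R^N$.
\begin{enumerate}[i)]
\item If $\lH_i^\sharp(\zeta,q_i)<\lambda$ for all $i$, there are $f_i\in\cI$ and
$\kappa>0$ such that $\Phi=\psi+q_ix_i+\cP f_i(x_i)$ satisfies
$\Phi_t+F_i\le-\kappa$ in the open branches near $z_0$.
\item If $\uH_i^\flat(\zeta,q_i)>\lambda$ for all $i$, there are $f_i\in\cI$ and
$\kappa>0$ such that $\Phi=\psi+q_ix_i-\cP f_i(x_i)$ satisfies
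$\Phi_t+F_i\ge\kappa$ in the open branches near $z_0$.
\end{enumerate}
In both cases $\Phi$ is a test function and $\partial_i\Phi=q_i$ on $\Sigma$.
\end{lem}

\begin{proof}
Choose $f_i\in\cI$ with $F_i^\sharp(\zeta,q_i;f_i)<\lambda$, respectively
$F_i^\flat(\zeta,q_i;-f_i)>\lambda$. The Hessian of $\Phi$ is
$\diag(D'^2\psi,\pm f_i(x_i))$, and its normal derivative tends to $q_i$ as $x_i\to0$.
\end{proof}

\subsection{Stability}

For $\eps>0$, the operator $F_i-\eps\trace B$ satisfies
Proposition~\ref{prop:regular}~ii) with $\omega\equiv1$. Its finely relaxed
solutions are therefore the strong $L$-solutions.

\begin{prop}[Stability]\label{prop:stab}
Assume \emph{(E1)} and \emph{(J1)}. Let $\eps_n\ge0$ tend to $0$, and let $u_n$ be
locally uniformly bounded finely relaxed sub-solutions for $F_i-\eps_n\trace B$.
Then their upper relaxed limit is a finely relaxed sub-solution of \eqref{eq:main}.
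So is the upper semi-continuous envelope of the supremum of a family of finely
relaxed sub-solutions of \eqref{eq:main} which is locally bounded above. The
symmetric statements hold for super-solutions.
\end{prop}

\begin{proof}
Let $u$ be the relaxed limit. Only points of $\Sigma$ need attention. Suppose that
$\phi$ touches $u$ from above at $z_0\in\Sigma$, with jet $(\zeta,\lambda,p)$, and
that $(L\wedge\uH^\flat)(\zeta,\lambda,p)>0$. By lower semi-continuity, this remains
true with $p$ replaced by some $q>p$. Let $\Phi$ be given by
Lemma~\ref{lem:barrier}~ii) for $q$ and $\psi=\phi|_\Sigma+|z-z_0|^4$. Since $q>p$
and $\cP f_i(y)=o(y)$, the function $\Phi$ touches $u$ strictly from above at $z_0$.
Along a subsequence, $u_n-\Phi$ has local maxima converging to $z_0$.

For large $n$ these maxima are not on $\Sigma$, because
$(L\wedge\uH^\flat)(j\Phi)>0$ near $z_0$. They are not in an open branch either,
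because there $\Phi_t+F_i-\eps_n\Delta\Phi\ge\kappa-C\eps_n+\eps_nf_i>0$. This is a
contradiction. Suprema are treated in the same way with $\eps_n=0$, and
super-solutions by Remark~\ref{rem:sym}.
\end{proof}

\section{Critical slopes}\label{sec:slopes}

In this section only (E1) is assumed. Let $u$ be upper semi-continuous, and a
sub-solution in the open branches. Let $\psi\in C^{1,2}$ touch $u|_\Sigma$ from
above at $z_0$, with tangential jet $(\zeta_0,\lambda)$. Put
$\psi^*=\psi+|z-z_0|^4$, and let $D$ be a compact neighbourhood of $z_0$ in $\Sigma$
on which $u\le\psi$. For small $y\ge0$ define
\[
w_i(y)=\max_{z\in D}\big(u_i(z,y)-\psi^*(z)\big),\qquad
s_i^+=\limsup_{y\downarrow0}\frac{w_i(y)}y,\qquad
s_i^-=\liminf_{y\downarrow0}\frac{w_i(y)}y .
\]
The function $w_i$ is upper semi-continuous and $w_i(0)=0$. Since $z_0$ is the only
maximizer for $y=0$, upper semi-continuity of $u$ gives:
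\begin{equation}\label{eq:conv}
\text{if $y_n\to0$ and $\liminf_n w_i(y_n)\ge0$, then any maximizers $z_n$ for $w_i(y_n)$ tend to $z_0$.}
\end{equation}

\begin{lem}[Reducing the set of test functions]\label{lem:reduce}
If $q\in\R^N$ and $q>s^+$, then $\psi^*+q_ix_i$ touches $u$ from above at $z_0$. If
a test function $\phi$ with trace $\psi$ touches $u$ from above at $z_0$, then
$s_i^+\le\partial_i\phi(z_0)$ for all $i$.
\end{lem}

\begin{proof}
The first claim follows from $u_i\le\psi^*+w_i$. For the second, let $q<s_i^+$ be
real and take $y_n\downarrow0$ with $w_i(y_n)\ge qy_n$. The maximizers $z_n$ tend to
$z_0$ by \eqref{eq:conv}. Hence
$qy_n\le\phi_i(z_n,y_n)-\phi_i(z_n,0)=(\partial_i\phi(z_0)+o(1))y_n$.
\end{proof}

\begin{lem}[Interior contact]\label{lem:contact}
Let $\rho_n\downarrow0$ and $g_n\in C^1([0,\rho_n])\cap C^2((0,\rho_n])$ satisfy
\[
g_n(0)=0,\qquad g_n'\ge-C,\qquad g_n'(0)<s_i^+,\qquad w_i(\rho_n)\le g_n(\rho_n).
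\]
Then there are $y_n\in(0,\rho_n)$ and $\zeta_n\to\zeta_0$ such that
\[
\limsup_n F_i[\zeta_n,g_n'(y_n)](y_n,g_n''(y_n))\le\lambda .
\]
\end{lem}

\begin{proof}
The function $w_i-g_n$ is non-positive at $0$ and at $\rho_n$. It is positive
somewhere in between, since $g_n'(0)<s_i^+$. So it has a positive maximum at some
$y_n\in(0,\rho_n)$, and $w_i(y_n)>-C\rho_n$. By \eqref{eq:conv}, the maximizers $z_n$
tend to $z_0$, and they are interior to $D$ for large $n$. Then $u_i-\psi^*-g_n$ has
a local maximum at $(z_n,y_n)$, which lies in the open branch. The viscosity
inequality at this point gives the result.
\end{proof}

\begin{lem}[Inequalities for the critical slopes]\label{lem:slope}
\leavevmode
\begin{enumerate}[i)]
\item If $s_i^+$ is finite, then $\lH_i^\flat(\zeta_0,s_i^+)\le\lambda$.
\item If $s_i^-<q<s_i^+$, then $\uH_i^\flat(\zeta_0,q)\le\lambda$.
\item If \emph{(U3)} holds, then $s_i^+<+\infty$.
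\end{enumerate}
\end{lem}

\begin{proof}
i) Put $s=s_i^+$ and fix $f\in\cN$. Choose $\rho_n\downarrow0$ with
$w_i(\rho_n)\le(s+\frac1n)\rho_n$. Since $f$ is not integrable at $0$, there is a
continuous function $0\le\chi_n\le1$, with compact support in $(0,\rho_n/4)$, such
that $\int\chi_nf=\frac3n$. Define $g_n$ by
\[
g_n(0)=0,\qquad g_n'(0)=s-\tfrac1n,\qquad g_n''=\chi_nf .
\]
Then $s-\frac1n\le g_n'\le s+\frac2n$, and $g_n'=s+\frac2n$ on $[\rho_n/4,\rho_n]$.
Therefore $g_n(\rho_n)\ge(s+\frac5{4n})\rho_n\ge w_i(\rho_n)$, and
Lemma~\ref{lem:contact} applies. As $g_n''\le f$ and $g_n'(y_n)\to s$, ellipticity
yields $F_i^\flat(\zeta_0,s;f)\le\lambda$. Take the supremum over $f$.

ii) Fix $f\in\cI$ and put $g(y)=qy-\cP f(y)$. Since $s_i^-<q$, there are
$\rho_n\downarrow0$ with $w_i(\rho_n)\le g(\rho_n)$. Lemma~\ref{lem:contact} with
$g_n=g$ gives $F_i^\flat(\zeta_0,q;-f)\le\lambda$. Take the supremum over $f$.

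iii) If $s_i^+=+\infty$, apply Lemma~\ref{lem:contact} with $\rho_n=1/n$ and
$g_n(y)=ny$. This is allowed, since $w_i(\rho_n)\le1$ for large $n$. The conclusion
contradicts (U3).
\end{proof}

\begin{rem}[Super-solutions]\label{rem:super}
Let $v$ be a super-solution in the open branches, and let $\psi$ touch $v|_\Sigma$
from below at $z_0$. Put $\tilde w_i(y)=\min_D(v_i(\cdot,y)-\psi+|\cdot-z_0|^4)$,
and let $\tilde s_i^\pm$ be the upper and lower limits of $\tilde w_i(y)/y$. By
Remark~\ref{rem:sym}, Lemma~\ref{lem:reduce} holds for contact from below, with
$\tilde s^-$ in place of $s^+$ and reversed inequalities. Moreover
$\uH_i^\sharp(\zeta_0,\tilde s_i^-)\ge\lambda$ if $\tilde s_i^-$ is finite, and
$\lH_i^\sharp(\zeta_0,q)\ge\lambda$ if $\tilde s_i^-<q<\tilde s_i^+$.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

The functions $\lR[G]K$ and $\uR[G]K$ are non-increasing in $p$, and non-decreasing
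with respect to $G$ and $K$. If $K$ is non-increasing in $p$, then
\begin{equation}\label{eq:sandwich}
K\wedge G\le\lR[G]K\le K\le\uR[G]K\le K\vee G .
\end{equation}

\begin{lem}[Commutation]\label{lem:commute}
Let $\underline G_i\le\overline G_i$ be respectively lower and upper semi-continuous
in $q$, with $\limsup_{q\to+\infty}\overline G_i=+\infty$. Put
$\lR=\lR[\overline G]$ and $\uR=\uR[\underline G]$. If $K$ is non-increasing in $p$,
then $\uR\,\lR K=\lR\,\uR K$.
\end{lem}

\begin{proof}
Fix $(\zeta,\lambda,p)$, and suppose that a real number $\mu$ lies strictly between
the two values. The closed sets
\[
P_i=\{q:\underline G_i(q)-\lambda\le\mu\},\qquad Q_i=\{q:\overline G_i(q)-\lambda\ge\mu\}
\]
cover $\R$, and $Q_i$ is unbounded above. Let $P=\prod_iP_i$ and $Q=\prod_iQ_i$.

Assume first that $\uR\,\lR K(p)<\mu<\lR\,\uR K(p)$. There are $a\in P$ and $b\in Q$
with $a\le p\le b$ and $\lR K(a)<\mu<\uR K(b)$. Each $[a_i,b_i]$ is connected, so
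there is $r\in P\cap Q$ with $a\le r\le b$. Now $\lR K(a)<\mu$ forces $K(r)<\mu$, and
$\uR K(b)>\mu$ forces $K(r)>\mu$. This is absurd.

Assume next that $\lR\,\uR K(p)<\mu<\uR\,\lR K(p)$. Then $\uR K(b)<\mu$ for all
$b\in Q$ with $b\ge p$, and $\lR K(a)>\mu$ for all $a\in P$ with $a\le p$. Each $P_i$
meets $(-\infty,p_i]$. Otherwise $p_i\in Q_i$, and any $b\in Q$ with $b\ge p$ and
$b_i=p_i$ would satisfy $\uR K(b)\ge\mu$. So we can define
\[
a_i=\max\big(P_i\cap(-\infty,p_i]\big),\qquad b_i=\min\big(Q_i\cap[p_i,\infty)\big),
\]
and one of these two numbers equals $p_i$. Since $\lR K(a)>\mu$, there is $r\in Q$
with $r\ge a$ and $K(r)>\mu$. Since $\uR K(b)<\mu$, there is $r'\in P$ with $r'\le b$
and $K(r')<\mu$. If $b_i=p_i$, then $r_i'\le a_i\le r_i$. If $a_i=p_i$, then
$r_i'\le b_i\le r_i$. Hence $r'\le r$, which contradicts the monotonicity of $K$.
\end{proof}

\begin{prop}[Inequalities at the junction]\label{prop:key}
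Assume \emph{(E)} and \emph{(J)}.
\begin{enumerate}[i)]
\item Let $G$ be lower semi-continuous and satisfy the growth condition in
\emph{(E2)}. Let a test function with jet $(\zeta,\lambda,p)$ touch a strong
$(L\wedge G)$-sub-solution from above at a point of $\Sigma$. Then $a=s^+$ is finite,
$a\le p$, and
\[
\lH_i^\flat(\zeta,a_i)\le\lambda\ \text{ for all }i,\qquad \lR[G]L(\zeta,\lambda,a)\le0 .
\]
\item Let $G$ be upper semi-continuous. Let a test function with jet
$(\zeta,\lambda,p)$ touch a strong $(L\vee G)$-super-solution from below at a point
of $\Sigma$. Then there is $b\in\R^N$ with $b\ge p$ and
\[
\uH_i^\sharp(\zeta,b_i)\ge\lambda\ \text{ for all }i,\qquad \uR[G]L(\zeta,\lambda,b)\ge0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We apply Section~\ref{sec:slopes} with $\psi$ the trace of the test function.

i) By Lemma~\ref{lem:reduce}, $s^+\le p$ and $(L\wedge G)(q)\le0$ for every $q>s^+$.
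Suppose that $s_k^+=-\infty$. For $j\ne k$, choose $q_j>s_j^+$ with
$G_j(q_j)>\lambda$. Then use (J2) to choose $q_k$ with $G_k(q_k)>\lambda$ and
$L(q)>0$. This is a contradiction, so $s^+$ is finite. By lower semi-continuity,
$(L\wedge G)(q)\le0$ for all $q\ge s^+$, that is, $\lR[G]L(s^+)\le0$. The other
inequality is Lemma~\ref{lem:slope}~i).

ii) By Remark~\ref{rem:super}, $\tilde s^-\ge p$ and $(L\vee G)(q)\ge0$ for every
$q<\tilde s^-$. If $\tilde s_i^-$ is finite, take $b_i=\tilde s_i^-$. Otherwise use
(E2) to take $b_i\ge p_i$ with $\uH_i^\flat(b_i)\ge\lambda$. In both cases
$\uH_i^\sharp(b_i)\ge\lambda$. By upper semi-continuity, $(L\vee G)(q)\ge0$ for all
$q\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K^\flat=\lR[\uH^\flat]L$ and $K^\sharp=\uR[\lH^\sharp]L$. By \eqref{eq:order}
and \eqref{eq:sandwich}, these functions are finite, and so are $L^\flat$ and
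$L^\sharp$. The monotonicity properties are inherited from $L$ and the boundary
Hamiltonians.

\emph{Step 1: equivalence.} Proposition~\ref{prop:key}~i) with $G=\uH^\flat$ shows
that finely relaxed sub-solutions are strong $L^\flat$-sub-solutions. Part ii) with
$G=\lH^\sharp$ shows that finely relaxed super-solutions are strong
$L^\sharp$-super-solutions. The converse statements follow from
$L\wedge\uH^\flat\le K^\flat\le L^\flat$ and $L^\sharp\le K^\sharp\le L\vee\lH^\sharp$.

\emph{Step 2: order.} By Lemma~\ref{lem:commute},
\[
L^\flat\le\uR[\lH^\flat]\,\lR[\uH^\sharp]L=\lR[\uH^\sharp]\,\uR[\lH^\flat]L\le L^\sharp .
\]
If the $F_i$ are regular, both inequalities are equalities.

\emph{Step 3: semi-continuity.} Writing $b=p+s$ with $s\ge0$, we see that $K^\flat$
is a supremum of lower semi-continuous functions. Likewise $K^\sharp$ is upper
semi-continuous.

The choice of slopes made in the proof of Proposition~\ref{prop:key}~i), at an
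arbitrary level, shows that $K^\flat\to+\infty$ when one $p_k\to-\infty$. By
monotonicity and lower semi-continuity, this is locally uniform in the other
variables, and uniform for the other slopes bounded above. Suppose that
$L^\flat<M$ along a sequence $(\zeta_n,\lambda_n,p_n)\to(\zeta,\lambda,p)$. Choose
$a_n\le p_n$ with $(K^\flat\vee\lH^\flat)(\zeta_n,\lambda_n,a_n)<M$. The sequence
$a_n$ is then bounded, and any limit point shows that
$L^\flat(\zeta,\lambda,p)\le M$. So $L^\flat$ is lower semi-continuous.

Near a given $(\zeta,\lambda,p)$ we have $K^\sharp\le M$ for some $M$. Choose $r>p$
with $\uH_i^\flat(\zeta,r_i)-\lambda>M$ for all $i$; these inequalities persist
nearby. In the supremum defining $L^\sharp$, replacing each $b_i$ by $\min(b_i,r_i)$
does not decrease $K^\sharp\wedge\uH^\sharp$. The supremum can thus be restricted to
$p\le b\le r$, and $L^\sharp$ is upper semi-continuous. With Step~2, this proves that
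$L^e$ is continuous in the regular case.

\emph{Step 4: optimality.} Let the $F_i$ be regular and $L^e(\zeta,\lambda,p)<0$.
There is $a\le p$ with $\lH_i(a_i)<\lambda$ for all $i$ and $K^\flat(a)<0$. In
particular $L^e(a)<0$. Let $\Phi$ be given by Lemma~\ref{lem:barrier}~i), for the
slopes $a$ and a polynomial $\psi$ with tangential jet $(\zeta,\lambda)$. By
continuity of $L^e$, $\Phi$ is a local strong $L^e$-sub-solution, hence a finely
relaxed one. It is touched from above by $\Phi+(p_i-a_i)x_i$, whose jet is
$(\zeta,\lambda,p)$. If $L^e(\zeta,\lambda,p)>0$, argue in the same way with the
formula for $L^\sharp$ and Lemma~\ref{lem:barrier}~ii).
\end{proof}

\section{The first order condition and flux limiters}\label{sec:threshold}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
\emph{Sufficiency.} Apply Proposition~\ref{prop:key} with $G=H$. For a
sub-solution, we get $a\le p$ with $\lH_i(a_i)\le\lambda$ for all $i$ and
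$\lR[H]L(a)\le0$. Then $\underline A\le\lambda$, so the condition in i) gives
$H_i(a_i)\le\lambda$ for all $i$. Hence $L^0(p)\le0$.

For a super-solution, we get $b\ge p$ with $\uH_i(b_i)\ge\lambda$ for all $i$ and
$\uR[H]L(b)\ge0$. If $\lambda>A_0$, the condition in ii) gives $H_i(b_i)\ge\lambda$
for all $i$, hence $L^0(p)\ge0$. If $\lambda\le A_0$, the formula
$L^0=\uR[H]\lR[H]L$ gives $L^0(p)\ge A_0-\lambda\ge0$.

\emph{Necessity in i).} Suppose that
$\max(\lH_k(c_k),\underline A)<\lambda<H_k(c_k)$ at some $\zeta$. For $j\ne k$,
choose $c_j$ with $\lH_j(c_j)<\lambda$, and $r_j\ge c_j$ with $H_j(r_j)>\lambda$.
Choose $r_k<c_k$ with $H_k>\lambda$ on $[r_k,c_k]$. Let
\begin{equation}\label{eq:kir}
L(p)=-M(p_k-c_k)-\sum_{j\ne k}(p_j-c_j),
\end{equation}
with $M>0$ so large that $L(r)>0$. Lemma~\ref{lem:barrier}~i) provides a local
classical sub-solution $\Phi$ with $L(j\Phi)\equiv0$, whose jet at one point is
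$(\zeta,\lambda,c)$. Let $a\le c$. Either $a_k\ge r_k$, and then
$H_k(a_k)-\lambda\ge\min_{[r_k,c_k]}H_k-\lambda>0$. Or $a\le r$, and then
$\lR[H]L(a)\ge(L\wedge H)(r)>0$. Hence $L^0(c)>0$. Testing $\Phi$ with itself shows
that it is not a strong $L^0$-sub-solution.

\emph{Necessity in ii).} Suppose that $\max(H_k(c_k),A_0)<\lambda<\uH_k(c_k)$ at some
$\zeta$. For $j\ne k$, choose $r_j\le c_j$ with $H_j(r_j)<\lambda<H_j(c_j)$. Choose
$r_k>c_k$ with $H_k<\lambda$ on $[c_k,r_k]$. Define $L$ by \eqref{eq:kir}, with $M$ so
large that $L(r)<0$. Lemma~\ref{lem:barrier}~ii) provides a local classical
super-solution $\Phi$ with $L(j\Phi)\equiv0$, whose jet at one point is
$(\zeta,\lambda,c)$. Let $b\ge c$. Either $b_k\le r_k$, and then
$H_k(b_k)-\lambda\le\max_{[c_k,r_k]}H_k-\lambda<0$. Or $b\ge r$, and then
$\uR[H]L(b)\le(L\vee H)(r)<0$. Hence $L^0(c)<0$, and $\Phi$ is not a strong
$L^0$-super-solution.
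\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:osgood}]
If all the integrals diverge, then $\lH_i=H_i=\uH_i$ and both conditions of
Theorem~\ref{thm:iff} hold. If the integral converges for some $k$, then
$\uH_k=+\infty$, so the condition in ii) fails. Also $\lH_k=-\infty$, so the
condition in i) reads $H_k\le\underline A$, and it fails by coercivity.
\end{proof}

\subsection{Flux limiters}

Let $I\subset\{1,\dots,N\}$ be non-empty. Suppose that the $F_i$ are regular. For
$i\in I$, suppose that $\lH_i=\uH_i=H_i$ is coercive and quasi-convex in $q$. For
$j\notin I$, suppose that $\lH_j=-\infty$ and $\uH_j=+\infty$. Suppose also that $L$
decreases strictly when $\lambda$ and all the $p_i$, $i\in I$, increase strictly, and
that $L<0$ when they are all large enough. Put
\[
H_i^-(q)=\min_{(-\infty,q]}H_i,\qquad \pi_i(\lambda)=\max\{q:H_i(q)\le\lambda\}.
\]
The function $\pi_i$ is increasing and right-continuous on $[\min H_i,\infty)$, and
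tends to $+\infty$. So we can define
\[
A\big(\zeta,(p_j)_{j\notin I}\big)=\min\Big\{\lambda\ge\max_{i\in I}\min H_i:\
L\big(\zeta,\lambda,(\pi_i(\lambda))_{i\in I},(p_j)_{j\notin I}\big)\le0\Big\}.
\]

\begin{prop}[Flux-limited form]\label{prop:fl}
Under these assumptions and \emph{(J)}, $L^e$ has the same sign as
\[
-\lambda+\max\Big\{A\big(\zeta,(p_j)_{j\notin I}\big),\ \max_{i\in I}H_i^-(\zeta,p_i)\Big\}.
\]
\end{prop}

\begin{proof}
Call $\Lambda$ the maximum above. In both relaxations it is optimal to leave the
slopes $p_j$, $j\notin I$, unchanged. We freeze them and consider only indices in $I$.

The infimum defining $L^e$ is attained, by coercivity. So $L^e(\lambda,p)\le0$ if and
only if there is $a\le p$ with $H_i(a_i)\le\lambda$ for all $i$ and
$\lR[H]L(\lambda,a)\le0$. The first requirement can be met exactly when
$\lambda\ge\max_iH_i^-(p_i)$. In that case quasi-convexity gives
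$\{b_i\ge a_i:H_i(b_i)>\lambda\}=(\pi_i(\lambda),\infty)$, so the second requirement
means $L(\lambda,\pi(\lambda))\le0$. Thus $L^e\le0$ if and only if
$\lambda\ge\Lambda$. By continuity, $L^e=0$ at $\lambda=\Lambda$.

Finally let $\lambda>\lambda'>\Lambda$, and take $a\le p$ with $H_i(a_i)\le\Lambda$ for
all $i$. Every $b\ge a$ satisfies either $H_i(b_i)\le\lambda'$ for some $i$, or
$b>\pi(\lambda')$. Therefore
$L^e(\lambda,p)\le\max\{\lambda'-\lambda,L(\lambda',\pi(\lambda'))\}$. This is negative,
because $L(\lambda',\pi(\lambda'))<L(\Lambda,\pi(\Lambda))\le0$.
\end{proof}

For $I=\{1,\dots,N\}$, the proof gives the sign of $L^0$, and $A$ is the flux limiter
$A_L$ of \cite{IN}; compare \cite[Proposition~4.1]{IN}.

\subsection{Relation with the theorem of Imbert and Nguyen}\label{sec:relation}

We refer here to the arXiv version of \cite{IN}.

\begin{rem}[The bound on the diffusion must be two-sided]
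Condition (F2) of \cite{IN} gives $F_i[\zeta,q](y,X)\ge F_i[\zeta,q](y,0)-Cy^2X$ for
$X>0$. Taking $f=1/y$, we get $\lH_i^\flat=H_i$. By Proposition~\ref{prop:key}~i), this
suffices for sub-solutions.

Super-solutions require the symmetric bound, which (F2) does not contain. Take $N=1$,
$d=0$ and $F=|q|+(-\sqrt y\,X-1)^+$. For $|X|\le R$, the last term vanishes unless
$y\ge R^{-2}$, so Assumption (F) of \cite{IN} holds. Let $u=-t+w(y)$ with
$w'=2(e^{-2\sqrt y}-1)$. Near $y=0$, this is a classical solution with $u_y(t,0)=0$.
The flux limiter for the Neumann condition is $0$, and yet
$u_t+\max(0,H^-(u_y))=-1$ at $y=0$.
\end{rem}

\begin{rem}[Test functions with a $C^1$ trace]
In \cite{IN} the trace of a test function is only $C^1$. Suppose that \eqref{eq:deg}
holds, that $L$ does not depend on $B'$, and that, locally in $(t,x,\xi)$,
\[
|F_i(t,x,\xi,B)-F_i(t,x,\xi,0)|\le Cx_i|B| .
\]
This is true for the model of \cite{IN} with Lipschitz $\sigma_i$. Then relaxed
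solutions are strong $L^0$-solutions in this larger class of test functions too.
Indeed, only Lemma~\ref{lem:slope}~i) has to be adapted. In the definition of $w_i$,
replace $\psi^*$ by its mollification $\Psi(\cdot,y)$ at scale $y$, with an even
kernel. As $y\to0$ we have, uniformly on $D$,
\[
\Psi-\psi^*=o(y),\qquad D_z\Psi\to D\psi^*,\qquad \partial_y\Psi\to0,\qquad yD^2\Psi\to0 .
\]
So $s_i^+$ is unchanged, and the proof with $f=\kappa/y$ gives
$H_i(s_i^+)\le\lambda+C\kappa$ for every $\kappa>0$.

Some such bound is needed. Take $N=d=1$, $F=|\xi|-y^{1/10}B_{11}$ and $L=-p_1-3$. Let
$\theta$ be smooth, with $0\le\theta'\le1$, $\theta(s)=s$ for $s\le1$, and $\theta$
constant for $s\ge2$. Put
\[
u=-2t+|x'|^{3/2}-3y+3|x'|^4\,\theta(y/|x'|^4),
\]
the last term being $0$ for $x'=0$. Near $(x',y)=(0,0)$, this is a sub-solution for
$y>0$. Indeed, $u=-2t+|x'|^{3/2}$ where $y\le|x'|^4$. Where $y\ge|x'|^4>0$, the gradient
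is bounded and $y^{1/10}u_{x'x'}\ge c|x'|^{-1/10}$. Where $x'=0$, there is no $C^2$ test
function from above. On $\Sigma$, all test functions from above have slope at least
$-3$, so $L\le0$. However, $\phi=-2t+2(|x'|^2+y^2)^{3/4}-3y$ touches $u$ from above at
$x'=y=0$, and there $\phi_t+H^-=1>0$. So no flux-limited inequality holds for $C^1$
traces.
\end{rem}

\section{The vanishing viscosity limit}\label{sec:vv}

In this section (E1), (J) and (U) are assumed. Then (E2) holds by (U3), and the $F_i$
are regular by Proposition~\ref{prop:regular}. The functions $\lH_i$, $\uH_i$ inherit
the modulus in (U1). The relaxation operators are monotone, and adding a constant to
both $G$ and $K$ adds it to the result. Hence, with $\zeta$ reduced to $(z,\xi')$,
\begin{equation}\label{eq:mod}
|L^e(z,\xi',\lambda,p)-L^e(\tilde z,\xi',\lambda,p)|\le m\big(|z-\tilde z|(1+|\xi'|)\big).
\end{equation}

\begin{prop}[Comparison principle]\label{prop:comp}
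Let $u$ and $v$ be bounded on $[0,T)\times J$, and respectively upper and lower
semi-continuous there. Suppose that $u$ is a finely relaxed sub-solution, $v$ is a
finely relaxed super-solution, and $u\le v$ at $t=0$. Then $u\le v$.
\end{prop}

\begin{proof}
Suppose that $\sup(u-v)>0$.

\emph{Step 1: strict sub-solution.} Replace $u$ by
\[
u-\frac\eta{T-t}-\kappa e^{-x_i}-\alpha(1+|x'|^2+x_i^2)^{1/2},\qquad 0<\alpha\le\kappa\le\eta/T^2 .
\]
Adding the three terms back to a test function lowers $\lambda$ by at least $\eta/T^2$.
On $\Sigma$, it lowers each $p_i$ by $\kappa$ and moves $\xi'$ by at most $\alpha$.
Everywhere, it moves the spatial derivatives by at most $C\kappa$. Fix $\eta$ small, then
$\kappa$ with $m(C\kappa)\le\eta/(2T^2)$, then $\alpha$ with $m(\alpha)\le c\kappa/2$. By
(U1) and (U4), the new $u$ is a finely relaxed sub-solution for $(F_i+\gamma,L+\gamma)$,
for some $\gamma>0$. By Theorem~\ref{thm:main}, it is a strong $(L^e+\gamma)$-sub-solution
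for these operators. For small parameters we still have $\sup(u-v)>0$. Moreover
$u\to-\infty$ as $t\to T$ or $|x|\to\infty$.

\emph{Step 2: doubling the tangential variables.} For small $\nu>0$, the function
\[
u_i(z,y)-v_i(\tilde z,y)-\frac{|z-\tilde z|^2}{2\nu}
\]
has a maximum over all $i,z,\tilde z,y$, at some point $(z_\nu,\tilde z_\nu,y_\nu)$. As usual
\cite[Section~3]{CIL}, $|z_\nu-\tilde z_\nu|^2/\nu\to0$, and both times are positive for small
$\nu$. Put $(-\lambda,\xi')=(z_\nu-\tilde z_\nu)/\nu$. Then
\[
m_\nu:=m\big(|z_\nu-\tilde z_\nu|(1+|\xi'|)\big)\to0 .
\]
We reach a contradiction by proving that $\gamma\le m_\nu$.

\emph{Step 3: the case $y_\nu>0$.} Double also the variable $y$, with the penalty
$|y-\tilde y|^2/(2\delta)$, $\delta<\nu$, and localize with
$|z-z_\nu|^4+|\tilde z-\tilde z_\nu|^4+|y-y_\nu|^4$. As $\delta\to0$, the maximum points
converge to the previous one and $|y-\tilde y|^2/\delta\to0$. The theorem on sums
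\cite[Theorem~3.2]{CIL} gives matrices whose spatial blocks are admissible in (U2).
Subtract the two viscosity inequalities. The time derivatives cancel up to $o(1)$, and
the localizing terms contribute $o(1)$ by (U1). Using (U2) to change $y$ and (U1) to
change $z$, we obtain $\gamma\le m_\nu+o(1)$.

\emph{Step 4: the case $y_\nu=0$.} Let $z_*=(z_\nu+\tilde z_\nu)/2$ and
\begin{align*}
\psi(z)&=u(z_\nu,0)+\big(|z-z_*|^2-|z_\nu-z_*|^2\big)/\nu,\\
\tilde\psi(\tilde z)&=v(\tilde z_\nu,0)-\big(|\tilde z-z_*|^2-|\tilde z_\nu-z_*|^2\big)/\nu .
\end{align*}
We have $|z-\tilde z|^2\le2|z-z_*|^2+2|\tilde z-z_*|^2$, with equality at
$(z_\nu,\tilde z_\nu)$. Therefore
\[
u_i(z,y)-\psi(z)\le v_i(\tilde z,y)-\tilde\psi(\tilde z)\qquad\text{for all }i,z,\tilde z,y .
\]
In particular $\psi$ touches $u|_\Sigma$ from above at $z_\nu$, and $\tilde\psi$ touches
$v|_\Sigma$ from below at $\tilde z_\nu$. Both have gradient $(-\lambda,\xi')$ at the contact
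point. In the notation of Section~\ref{sec:slopes}, $w_i\le\tilde w_i$, so that
$s_i^-\le\tilde s_i^-$ and $s_i^+\le\tilde s_i^+$.

Suppose that $\tilde s_i^-<q<s_i^+$ for some $i$ and $q$. Then $s_i^-<q<s_i^+$ and
$\tilde s_i^-<q<\tilde s_i^+$. Lemma~\ref{lem:slope}~ii) and Remark~\ref{rem:super} give
\[
\uH_i(z_\nu,\xi',q)+\gamma\le\lambda\le\lH_i(\tilde z_\nu,\xi',q)\le\uH_i(z_\nu,\xi',q)+m_\nu .
\]
These quantities are finite, so $\gamma\le m_\nu$.

Otherwise $s^+\le\tilde s^-$. By Lemma~\ref{lem:slope}~iii), $s^+<+\infty$. Then
Lemma~\ref{lem:reduce} provides a test function, and Proposition~\ref{prop:key}~i) shows that
$s^+$ is finite. Test $u$ with slopes slightly above $s^+$, and $v$ with slopes slightly below
$s^+$. Theorem~\ref{thm:main} and the continuity of $L^e$ give
\[
L^e(z_\nu,\xi',\lambda,s^+)+\gamma\le0\le L^e(\tilde z_\nu,\xi',\lambda,s^+).
\]
By \eqref{eq:mod}, $\gamma\le m_\nu$ again.
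\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vv}]
By Theorem~\ref{thm:main}, strong $L^e$-solutions are the finely relaxed solutions. The
operators $F_i-\eps\trace B$ also satisfy (U), and their effective junction function is $L$.
So it suffices to prove existence and uniqueness for $\eps=0$, with barriers that are uniform in
$\eps$. Uniqueness follows from Proposition~\ref{prop:comp}.

\emph{Barriers.} Given $\kappa>0$, choose $\phi_0$ with $|\phi_0-u_0|\le\kappa$, which is smooth
with bounded derivatives on each branch and depends only on $x'$ near $\Gamma$. Put
\[
u_\kappa^\pm=\phi_0\pm\big(\kappa+\kappa e^{-Mx_i/\kappa}+Ct\big),\qquad C\ge M .
\]
By (U4), $\pm L(ju_\kappa^\pm)\ge0$ for $M$ large. By (U1), for $C$ large, $u_\kappa^+$ is a
super-solution and $u_\kappa^-$ is a sub-solution in the open branches, for all $\eps\in[0,1]$.
Moreover $0\le\pm(u_\kappa^\pm(0,\cdot)-u_0)\le3\kappa$.

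\emph{Existence.} We use Perron's method \cite{I}. Let $W$ be the supremum of all bounded finely
relaxed sub-solutions, upper semi-continuous on $[0,T)\times J$, that lie below $u_0$ at $t=0$. By
comparison, $u_\kappa^-\le W\le u_\kappa^+$ for all $\kappa$. So the semi-continuous envelopes
$W^*$ and $W_*$ equal $u_0$ at $t=0$. By Proposition~\ref{prop:stab}, $W^*$ is a sub-solution, and
hence $W=W^*$.

The usual bump argument shows that $W_*$ is a super-solution in the open branches. Suppose that
$\phi$ touches $W_*$ from below at $z_0\in\Sigma$, with jet $(\zeta,\lambda,p)$, and that
$(L\vee\lH)(\zeta,\lambda,p)<0$. This remains true with $p$ replaced by some $q<p$. Apply
Lemma~\ref{lem:barrier}~i) to $q$ and $\phi|_\Sigma-|z-z_0|^4$. The resulting $\Phi$ is a strong
$L$-sub-solution near $z_0$, and it touches $W_*$ strictly from below at $z_0$. For small $\delta>0$,
replace $W$ by $\max(W,\Phi+\delta)$ near $z_0$. We obtain an admissible sub-solution which exceeds
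$W$ somewhere, a contradiction. So $W_*$ is a finely relaxed super-solution. By comparison,
$W^*\le W_*$, and $u=W$ is the desired solution.

\emph{Convergence.} We have $u_\kappa^-\le u^\eps\le u_\kappa^+$ for all $\kappa$ and $\eps$. The upper
and lower relaxed limits of $u^\eps$ are therefore bounded and equal $u_0$ at $t=0$. By
Proposition~\ref{prop:stab}, they are respectively a finely relaxed sub-solution and super-solution. By
Proposition~\ref{prop:comp}, both equal $u$. This is the locally uniform convergence.
\end{proof}

\end{document}
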